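\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\pless}{\preccurlyeq}
\newcommand{\eps}{\varepsilon}
\newcommand{\eqd}{\stackrel{d}{=}}

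\begin{document}

\title[A non-linear Herglotz-Bochner theorem]{Embedding strong stationary processes into trees: \\ a non-linear Herglotz-Bochner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu and Wang asked which strong stationary processes can be run along all rays of a rooted tree so that non-comparable vertices are independent. For arbitrary finite-valued processes, we obtain (1) a criterion which determines the admissible homogeneous trees up to a constant factor in the degree and which, after independent noise is added, gives the exact critical growth rate among all rooted trees, (2) a non-linear Herglotz-Bochner Theorem for embeddings with independent sub-trees, in terms of a Poisson convolution of processes and of Boolean cumulants, (3) the undecidability of the exact embedding problem.

As an application, we determine, apart from the critical rate of decay, which systems of mixed moments of all orders occur along a geodesic for bounded factors of i.i.d.\ on a regular tree.
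\end{abstract}

\maketitle

\section{Introduction}

\subsection{The embedding problem for strong stationary processes}

This paper concerns the distributions that a process on a tree can have along geodesics when different branches are independent. The possible covariances on homogeneous trees are known. Our main results describe the {\it whole distribution}, with no Gaussian, Markov or Gibbs hypothesis.

Let $T$ be a rooted tree. We write $\sigma\pless\tau$ if $\sigma$ lies on the path from the root to $\tau$. The set $\{\tau:\sigma\pless\tau\}$ is the {\it sub-tree at} $\sigma$, and $D_n(\sigma)$ is the set of its vertices at distance $n$ from $\sigma$.
{\flushleft \bf Assumption on $T$}: the tree has no leaves and has uniformly bounded valence.

Set
\[
\Delta_n:=\max_{\sigma\in T}\#D_n(\sigma),\qquad \gamma=\gamma(T):=\lim_{n\to\infty}\Delta_n^{1/n}=\inf_{n\ge1}\Delta_n^{1/n}.
\]
The limit exists since $\Delta_{m+n}\le\Delta_m\Delta_n$. For the tree $T_q$ in which every vertex has $q$ children, $\Delta_n=q^n$ and $\gamma=q$.
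{\flushleft \bf Assumption on $X$}: the process $X=(X_n)_{n\in\Z}$ is strong stationary and takes values in a finite set $A$ with $\#A\ge2$. The law of $X_0$ is denoted by $\pi$, and $\pi_*:=\min_a\pi(a)>0$.

A function $f:A\to\R$ is called {\it centered} if $\sum_a\pi(a)f(a)=0$.

\begin{definition}[Embeddings]
We say that $X$ {\it embeds} into $T$ if there is a process $(Z_\sigma)_{\sigma\in T}$ such that
\begin{itemize}
\item along each geodesic ray from the root, $Z$ has the law of $(X_n)_{n\ge0}$;
\item $Z_\sigma$ and $Z_\tau$ are independent whenever $\sigma,\tau$ are non-comparable.
\end{itemize}
We say that $X$ {\it embeds strongly} into $T$ if, in addition, the restrictions of $Z$ to the sub-trees at any pairwise non-comparable vertices are jointly independent.
\end{definition}

A process $Z$ with the first two properties is a {\it branching-type strong stationary stochastic process} in the sense of Qiu and Wang \cite{QW1}. They proved that a centered Gaussian process embeds into $T_q$ if and only if its spectral measure is a Poisson convolution
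\begin{equation}\label{eq-QW}
P_{1/\sqrt q}*\mu
\end{equation}
of a positive measure $\mu$ on the circle. They then asked which general processes embed into which trees \cite[Problem 2]{QW1}. They gave two families of examples: functions of Gaussian processes \cite{QW1} and certain determinantal processes \cite{QW2}.

The answer is governed by non-linear prediction. For $n\ge1$, set
\[
a_n=a_n(X):=\sup\Big\{\big\|\E[f(X_n)\mid X_0,X_{-1},\dots]\big\|_2\ \Big|\ \text{$f$ centered, } \|f\|_{L^2(\pi)}=1\Big\}.
\]

\begin{theorem}[General rooted trees]\label{thm-pair}
There is a constant $c(\pi)>0$, depending only on $\pi$, such that the following holds for all $X$ and $T$.
\begin{enumerate}[(i)]
\item If $X$ embeds into $T$, then $a_n\le\gamma^{-n/2}$ for all $n\ge1$.
\item If $\sum_{n\ge1}a_n\sqrt{\Delta_n}\le c(\pi)$, then $X$ embeds into $T$.
\end{enumerate}
\end{theorem}

For $0<\eps\le1$, the {\it noisy version} $X^\eps$ is obtained as follows: independently for each $n$, keep $X_n$ with probability $\eps$, and otherwise replace it by an independent sample from $\pi$. Define
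\[
R_0(X):=\sup_{n\ge1}a_n(X)^{1/n},\qquad r_0(X):=\inf_{0<\eps\le1}\ \limsup_{n\to\infty}a_n(X^\eps)^{1/n}.
\]

\begin{corollary}\label{cor-pair}
\begin{enumerate}[(i)]
\item If $X$ embeds into $T_q$, then $qR_0(X)^2\le1$. Conversely, $X$ embeds into $T_q$ if $qR_0(X)^2\le c'(\pi)$, where $c'(\pi)>0$ depends only on $\pi$.
\item If $\gamma(T)r_0(X)^2<1$, then $X^\eps$ embeds into $T$ for all small $\eps>0$. If $\gamma(T)r_0(X)^2>1$, then no noisy version of $X$ embeds into $T$.
\end{enumerate}
\end{corollary}

Part (i) loses a constant factor and part (ii) uses noise. No effective criterion is free of both, even for hidden Markov chains.

\begin{proposition}\label{prop-undec}
No algorithm decides, given a finite stationary Markov chain with rational parameters and a function on its state space, whether the image process embeds into $T_2$.
\end{proposition}

\subsection{A Herglotz-Bochner Theorem for distributions}

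The Poisson convolution in \eqref{eq-QW} can be lifted from measures to processes.

\begin{definition}[Poisson convolution of a process]
Let $Y$ be a strong stationary process and $0<s\le1$. Cut each edge of $\Z$ independently with probability $1-s$, and on each of the resulting intervals run an independent copy of $Y$. The process obtained is denoted by $P_s*Y$.
\end{definition}

This operation multiplies covariances at lag $n$ by $s^{|n|}$, so it acts on spectral measures as the usual Poisson convolution. It is easy to embed $P_{1/q}*Y$ strongly into $T_q$: join each vertex to one uniformly chosen child, and run independent copies of $Y$ along the resulting paths. The true critical radius is $1/\sqrt q$, as in the Gaussian case, and up to noise there are no other examples.

\begin{theorem}[Non-linear Herglotz-Bochner Theorem]\label{thm-HB}
Let $\gamma=\gamma(T)$.
\begin{enumerate}[(i)]
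\item Assume that $X$ embeds strongly into $T$, and let $\gamma^{-1/2}<s\le1$. Then for all small $\eps>0$ there is an $A$-valued strong stationary process $Y$ such that
\[
X^\eps\eqd P_s*Y.
\]
\item Assume that $X=P_s*Y$, where $s<\gamma^{-1/2}$ and $Y$ is any $A$-valued strong stationary process. Then $X^\eps$ embeds strongly into $T$ for all small $\eps>0$.
\end{enumerate}
\end{theorem}

\subsection{Boolean cumulants: outline of the proof of Theorem \ref{thm-HB}}

The role of the Fourier coefficients is played by Boolean cumulants \cite{SW}, also known as centered moments \cite{SS}. For bounded random variables $U_1,\dots,U_k$, they are defined recursively by
\begin{equation}\label{eq-bool}
\E[U_1\cdots U_k]=\sum_{\mathcal P}\ \prod_{I\in\mathcal P}B(U_j:j\in I),
\end{equation}
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$ into blocks of consecutive elements. For $2\le k\le n+1$, set
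\[
b_{k,n}=b_{k,n}(X):=\sup\big|B\big(f_1(X_{t_1}),\dots,f_k(X_{t_k})\big)\big|.
\]
The supremum is over all $t_1<\dots<t_k$ with $t_k-t_1=n$ and all centered $f_j$ with $\|f_j\|_\infty\le1$. Define
\[
R(X):=\sup_{k,n}b_{k,n}^{1/n},\qquad r(X):=\inf\Big\{r>0\ \Big|\ \exists C,\ \forall k,n,\ \ b_{k,n}\le C^kr^n\Big\}.
\]
We shall see that $r(X^\eps)=r(X)\le1$.

\begin{theorem}[Criterion for strong embeddings]\label{thm-strong}
\leavevmode
\begin{enumerate}[(i)]
\item If $X$ embeds strongly into $T$, then $b_{k,n}\le\Delta_n^{-1/2}$ for all $k,n$. In particular, if $\gamma(T)r(X)^2>1$, then no noisy version of $X$ embeds strongly into $T$.
\item If $\gamma(T)r(X)^2<1$, then $X^\eps$ embeds strongly into $T$ for all small $\eps>0$.
\item If $X$ embeds strongly into $T_q$, then $qR(X)^2\le1$. Conversely, $X$ embeds strongly into $T_q$ if $qR(X)^2\le\pi_*^4/324$.
\end{enumerate}
\end{theorem}

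The case $k=2$ of part (i) is due to Qiu and Wang \cite{QW1}. The embeddings in (ii) and (iii) are explicit. Each vertex is declared passive or active at random. A passive vertex displays an independent letter. An active vertex reads the letters on all passive paths below it and biases its own letter accordingly. The imaginary Riesz products of Salem and Zygmund \cite{SZ} allow it to prescribe its correlation with $\Delta_n$ paths at once, using a bias of order only $\sqrt{\Delta_n}$ times that correlation. Since active vertices block each other, the law along a ray has exactly the form \eqref{eq-bool}. The same construction on the tree $\N$ produces the process $Y$ of Theorem \ref{thm-HB}(i).

\begin{remark}
Let $X$ be a Markov chain with transition operator $P$ on $L^2(\pi)$, and let $P_0$ be $P$ minus the projection onto the constants. Lemma \ref{lem-basic}(i) below gives
\[
B\big(f_1(X_{t_1}),\dots,f_k(X_{t_k})\big)=\big\langle f_1,\,P_0^{t_2-t_1}f_2\cdots P_0^{t_k-t_{k-1}}f_k\big\rangle_{L^2(\pi)},
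\]
and we have $\eps^2\|P_0^n\|\le a_n(X^\eps)\le\eps\|P_0^n\|$. Hence $r(X)$ and $r_0(X)$ both equal the spectral radius $\Lambda$ of $P_0$, and the threshold on $T_q$ is the Kesten-Stigum condition $q\Lambda^2=1$. Noise plays the same role here as in the robust reconstruction theorem of Janson and Mossel \cite{JM}. Independent sub-trees also appear in the recursive tree processes of Aldous and Bandyopadhyay \cite{AB} and, for a single generation, in the work of He, Sandomirskiy and Tamuz \cite{HST} on independent signals.
\end{remark}

\begin{remark}
The radii do not decide the critical case, which we leave open. The sign of the Gaussian process with covariance $q^{-|n|/2}$ embeds strongly into $T_q$, and has $r=r_0=q^{-1/2}$. On the other hand, if $\Lambda=q^{-1/2}$ is attained at a non-trivial Jordan block of $P_0$, then by Theorem \ref{thm-pair}(i) no noisy version of the chain embeds into $T_q$.
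\end{remark}

\begin{remark}
The two notions of embedding are different. Let $\Theta$ and $\zeta_n$, $n\in\Z$, be independent fair signs, and let $X_n=(\zeta_n,\zeta_{n-1}\Theta)$. Then $a_n=0$ for $n\ge2$, while $B(\zeta_0,\zeta_0\Theta,\zeta_n,\zeta_n\Theta)=1$. Thus $r_0(X)=0$ and $r(X)=1$.
\end{remark}

\subsection{Application to factors of i.i.d.\ on regular trees}

Let $q\ge2$ and let $\TT_{q+1}$ be the non-rooted tree in which all degrees equal $q+1$. A {\it factor of i.i.d.} (abbr.\ FIID) is a process on $\TT_{q+1}$ obtained from i.i.d.\ vertex labels by a measurable map commuting with all automorphisms. Its restriction to a bi-infinite geodesic $(v_t)_{t\in\Z}$ will be called its {\it geodesic process}. This process is stationary and {\it reversible}, that is, its law is invariant under $t\mapsto-t$.

The two-point correlations of FIID processes were described by Backhausz, Szegedy and Vir\'ag \cite{BSV} and by Backhausz and Vir\'ag \cite{BV}. Correlations between two distant sub-trees were bounded by Backhausz, Gerencs\'er, Harangi and Vizer \cite{BGHV}. At the end of \cite{BV}, it is asked whether the expectations of products at more than two vertices admit a spectral description. For vertices on a geodesic, they are described by the radius $r(X)$.

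\begin{theorem}[Geodesic processes of FIID]\label{thm-fiid}
\leavevmode
\begin{enumerate}[(i)]
\item If $X$ is the geodesic process of an FIID on $\TT_{q+1}$, then $r(X)\le q^{-1/2}$.
\item If $X$ is reversible and $r(X)<q^{-1/2}$, then $X^\eps$ is the geodesic process of an FIID on $\TT_{q+1}$ for all small $\eps>0$.
\end{enumerate}
\end{theorem}

For mixed moments, the noise disappears from the statement. Let $m(S)$ be real numbers indexed by the finite non-empty sets $S\subset\Z$. Assume that they are invariant under translations and reflections, and vanish on singletons. As in \eqref{eq-bool}, define $b(S)$ by $m(S)=\sum_{\mathcal P}\prod_{I\in\mathcal P}b(I)$, where $\mathcal P$ runs over the partitions of $S$ into blocks of consecutive elements of $S$.

\begin{corollary}\label{cor-mom}
Consider the condition
\begin{equation}\label{eq-mom}
\exists C,\ \forall S,\qquad |b(S)|\le C^{\#S}\,r^{\max S-\min S}.
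\end{equation}
For the existence of a bounded real FIID $Z$ on $\TT_{q+1}$ with $\E\prod_{t\in S}Z_{v_t}=m(S)$ for all $S$, it is necessary that \eqref{eq-mom} hold for every $r>q^{-1/2}$, and sufficient that it hold for some $r<q^{-1/2}$.
\end{corollary}

\begin{remark}
More is known for the symmetric two-state Markov chain with a non-negative second eigenvalue. Improving on Nam, Sly and Zhang \cite{NSZ}, the preprint \cite{O} shows that the whole tree-indexed chain is an FIID exactly when $q\Lambda^2\le1$. Theorem \ref{thm-fiid} prescribes only the law along geodesics and uses noise, but it applies to every reversible process.
\end{remark}

\section{Boolean cumulants}

\subsection{Basic properties}

\begin{lemma}\label{lem-basic}
\begin{enumerate}[(i)]
\item Define $G_k=U_k$ and $G_j=U_j(G_{j+1}-\E G_{j+1})$ for $j<k$. Then $B(U_1,\dots,U_k)=\E G_1$.
\item Let $t_1<\dots<t_k$ and let $f_1,\dots,f_k$ be centered. The cumulant $B(f_1(X_{t_1}),\dots,f_k(X_{t_k}))$ is multiplied by $\eps^k$ when $X$ is replaced by $X^\eps$, and by $s^{t_k-t_1}$ when $X$ is replaced by $P_s*X$.
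\end{enumerate}
In particular, $b_{k,n}\le1$, $r(X^\eps)=r(X)\le1$ and $r(P_s*X)\le s$.
\end{lemma}

\begin{proof}
(i) By downward induction on $j$,
\[
U_j\cdots U_k=G_j+\sum_{l=j+1}^kU_j\cdots U_{l-1}\,\E G_l.
\]
Taking expectations gives the recursion obtained by sorting \eqref{eq-bool} according to the last block. Since $\|G_j\|_2\le\|U_j\|_\infty\|G_{j+1}\|_2$, we also get $b_{k,n}\le1$.

(ii) The noise multiplies each moment of $l$ centered functions at distinct times by $\eps^l$. This gives the first assertion.

For the second, let $\mathcal C\subset\{1,\dots,k-1\}$ be the random set of $j$ such that there is a cut between $t_j$ and $t_{j+1}$. For $D\subset\{1,\dots,k-1\}$, let $B^D$ be the product of the cumulants of $X$ over the blocks obtained by breaking at the gaps in $D$. Given $\mathcal C$, the moment for $P_s*X$ is $\sum_{D\supset\mathcal C}B^D$. Its average is
\[
\sum_D\PP(\mathcal C\subset D)B^D=\sum_DB^D\prod_{j\notin D}s^{t_{j+1}-t_j}.
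\]
Thus the rescaled cumulants satisfy \eqref{eq-bool} for $P_s*X$, and this relation determines them.
\end{proof}

\subsection{The array of a process}

An {\it array} is a sequence $\beta=(\beta_n)_{n\ge1}$ of functions $\beta_n:A^{n+1}\to\R$. It is {\it admissible} if each $\beta_n$ is centered in its first variable and in its last variable. It is {\it symmetric} if $\beta_n(x_0,\dots,x_n)=\beta_n(x_n,\dots,x_0)$. Set
\begin{equation}\label{eq-p}
p_N^\beta(x_0,\dots,x_N):=\sum_{\mathcal I}\ \prod_{[j,l]\in\mathcal I}\beta_{l-j}(x_j,\dots,x_l).
\end{equation}
Here $\mathcal I$ runs over all families of pairwise disjoint integer intervals $[j,l]\subset[0,N]$ with $j<l$, and the empty family contributes $1$. We say that $X$ {\it has array} $\beta$ if
\begin{equation}\label{eq-law}
\PP(X_0=x_0,\dots,X_N=x_N)=p_N^\beta(x_0,\dots,x_N)\prod_{j=0}^N\pi(x_j),\qquad\forall N\ge0.
\end{equation}

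\begin{lemma}\label{lem-array}
Every $X$ has a unique array $\beta^X$. It is admissible, and it is symmetric if $X$ is reversible. Moreover:
\begin{enumerate}[(i)]
\item $\beta_n^{P_s*X}=s^n\beta_n^X$;
\item $\|\beta_n^X\|_\infty\le(R(X)/\pi_*^2)^n$;
\item if $\theta>r(X)$ and $c>0$, then for all small $\eps>0$ we have $\|\beta_n^{X^\eps}\|_\infty\le c\,\theta^n$ for all $n\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The difference $p_N^\beta-\beta_N$ involves only $\beta_1,\dots,\beta_{N-1}$. This gives uniqueness, and uniqueness gives the symmetry in the reversible case.

For $a\in A$, the function $h_a=\ch_{\{a\}}/\pi(a)-1$ is centered and $\|h_a\|_\infty\le1/\pi_*$. Set
\begin{equation}\label{eq-beta}
\beta_n^X(x_0,\dots,x_n):=\sum_{\{0,n\}\subset S\subset[0,n]}B\big(h_{x_j}(X_j):j\in S\big).
\end{equation}
This array is admissible, because $B$ is multilinear and $\sum_a\pi(a)h_a=0$. The left-hand side of \eqref{eq-law}, divided by $\prod_j\pi(x_j)$, equals
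\[
\E\prod_{j=0}^N\big(1+h_{x_j}(X_j)\big)=\sum_{S\subset[0,N]}\E\prod_{j\in S}h_{x_j}(X_j).
\]
Expand each term by \eqref{eq-bool}. Blocks with one element contribute zero. Grouping the remaining terms according to the convex hulls of the blocks, we obtain \eqref{eq-law}.

Assertion (i) follows from \eqref{eq-beta} and Lemma \ref{lem-basic}. If $b_{k,n}\le C^kr^n$ for all $k,n$, then \eqref{eq-beta} gives
\[
\|\beta_n^{X^\eps}\|_\infty\le u^2(1+u)^{n-1}r^n,\qquad u=C\eps/\pi_*.
\]
This proves (iii). For (ii), take $C=\eps=1$ and $r=R(X)$, and note that $1+u\le u^2$ since $u\ge2$.
\end{proof}

\section{Strong embeddings}

\subsection{Construction by Riesz products}\label{sec-riesz}

\begin{proposition}\label{prop-constr}
Let $\lambda,\eta>0$ with $\lambda+\eta=1$, and let $\beta$ be an admissible array such that
\begin{equation}\label{eq-small}
\sum_{n\ge1}\lambda^{-n}\sqrt{\Delta_n}\,\|\beta_n\|_\infty\le\frac\eta4.
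\end{equation}
Then there is a process $(Z_v)_{v\in T}$ whose law along every descending path $v_0,\dots,v_N$ is given by the right-hand side of \eqref{eq-law}. Moreover, $Z_v$ is a function of i.i.d.\ labels on the sub-tree at $v$.
\end{proposition}

\begin{proof}
Attach to each vertex $v$ three independent labels: a type, which is {\it passive} with probability $\lambda$ and {\it active} with probability $\eta$; a letter $\xi_v$ of law $\pi$; and a uniform variable in $[0,1]$.

{\flushleft\it Step 1. Definition of $Z$.} Let $L_n=\lambda^{-n}\sqrt{\Delta_n}\|\beta_n\|_\infty$. The indices with $L_n=0$ are omitted below. For $a\in A$ and $w\in D_n(v)$, let $v,w_1,\dots,w_n=w$ be the path from $v$ to $w$, and set
\begin{equation}\label{eq-y}
y_{v,w}(a):=\lambda^{-n}\,\ch(\text{$w_1,\dots,w_n$ are passive})\,\beta_n(a,\xi_{w_1},\dots,\xi_{w_n}).
\end{equation}
Define
\begin{equation}\label{eq-H}
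\begin{split}
M_{v,n}(a)&:=\prod_{w\in D_n(v)}\Big(1+i\,\frac{y_{v,w}(a)}{L_n}\Big),\\
H_v(a)&:=\sum_{n\ge1}L_n\Big(\im M_{v,n}(a)-\sum_{a'\in A}\pi(a')\im M_{v,n}(a')\Big).
\end{split}
\end{equation}
We have $|M_{v,n}(a)|^2\le(1+1/\Delta_n)^{\Delta_n}\le e$, and therefore $|H_v(a)|\le4\sum_nL_n\le\eta$. Since $H_v$ is centered, $\pi(a)(1+H_v(a)/\eta)$ is a probability vector. If $v$ is active, sample $Z_v$ from this vector, using the uniform variable at $v$. If $v$ is passive, set $Z_v=\xi_v$.

{\flushleft\it Step 2. Conditioning on a path.} Fix a descending path $v_0,\dots,v_N$, and let $\GG$ be generated by the types and letters of its vertices. Let $J$ be the set of $j$ such that $v_j$ is active. For $j\in J$, let $j'$ be the next element of $J\cup\{N+1\}$.

By \eqref{eq-y}, a path from $v_j$ through another active vertex contributes nothing. So, given $\GG$, the variable $H_{v_j}(a)$ depends only on the sub-trees that branch off the path at $v_j,\dots,v_{j'-1}$. Hence the $H_{v_j}$, $j\in J$, are conditionally independent.

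If $w\in D_n(v_j)$ is not on the path, then $\xi_w$ occurs in only one factor of $M_{v_j,n}(a)$. Averaging over $\xi_w$ replaces that factor by $1$, since $\beta_n$ is centered in its last variable. Thus $\E[M_{v_j,n}(a)\mid\GG]$ equals $1+iy_{v_j,v_{j+n}}(a)/L_n$ if $j+n\le N$, and equals $1$ otherwise. As $\beta_n$ is also centered in its first variable, we get
\begin{equation}\label{eq-EH}
\E[H_{v_j}(a)\mid\GG]=\sum_{0<n<j'-j}\lambda^{-n}\beta_n(a,\xi_{v_{j+1}},\dots,\xi_{v_{j+n}}).
\end{equation}

{\flushleft\it Step 3. The law along the path.} By Step 2,
\[
\frac{\PP(Z_{v_j}=x_j,\ 0\le j\le N)}{\prod_j\pi(x_j)}=\sum_{J\subset[0,N]}\lambda^{N+1-\#J}\prod_{j\in J}\Big(\eta+\sum_{0<n<j'-j}\lambda^{-n}\beta_n(x_j,\dots,x_{j+n})\Big).
\]
Expand the product. A term is specified by a family of disjoint intervals $[j,j+n]$, each with an active left endpoint and $n$ passive points, together with arbitrary types at the uncovered points. The powers of $\lambda$ cancel on each interval. Summing over the type of an uncovered point gives $\lambda+\eta=1$. The result is \eqref{eq-p}.
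\end{proof}

\subsection{Proof of Theorem \ref{thm-strong}}

(i) Let $Z$ be a strong embedding. Fix $0=t_1<\dots<t_k=n$ and functions with $\|f_j\|_\infty\le1$. Choose a vertex $u$ with $\#D_n(u)=\Delta_n$. Set $G_v=f_k(Z_v)$ for $v\in D_n(u)$, and then, for $j=k-1,\dots,1$,
\[
G_v:=f_j(Z_v)\sum_{w\in D_{t_{j+1}-t_j}(v)}(G_w-\E G_w),\qquad v\in D_{t_j}(u).
\]
Each $G_w$ depends only on the restriction of $Z$ to the sub-tree at $w$. So the summands are orthogonal, and $\|G_v\|_2^2\le\sum_w\|G_w\|_2^2$. It follows that $\|G_u\|_2^2\le\Delta_n$.

By linearity, $G_u$ is the sum, over the $\Delta_n$ paths from $u$ to $D_n(u)$, of the variables $G_1$ of Lemma \ref{lem-basic}(i) formed along these paths. Hence
\[
\Delta_n\big|B\big(f_1(X_{t_1}),\dots,f_k(X_{t_k})\big)\big|=|\E G_u|\le\sqrt{\Delta_n}.
\]
Since $\Delta_n\ge\gamma^n$, we obtain $r(X)\le\gamma^{-1/2}$. The assertion on noisy versions follows from $r(X^\eps)=r(X)$.

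(ii) Choose $\theta$ and $\lambda<1$ with $r(X)<\theta<\lambda\gamma^{-1/2}$. Then $\sum_n(\theta/\lambda)^n\sqrt{\Delta_n}<\infty$. By Lemma \ref{lem-array}(iii), the array of $X^\eps$ satisfies \eqref{eq-small} for all small $\eps$. Proposition \ref{prop-constr} gives a strong embedding.

(iii) The necessity follows from (i). If $\sqrt q\,R(X)\le\pi_*^2/18$, take $\lambda=\eta=1/2$. By Lemma \ref{lem-array}(ii), the sum in \eqref{eq-small} is at most $\sum_{n\ge1}9^{-n}=1/8$. \qed

\subsection{Proof of Theorem \ref{thm-HB}}

(i) By Theorem \ref{thm-strong}(i), we have $r(X)<s$. Choose $\theta$ and $\lambda<1$ with $r(X)<\theta<\lambda s$. For small $\eps$, the admissible array $(s^{-n}\beta_n^{X^\eps})_{n\ge1}$ satisfies \eqref{eq-small} on the tree $\N$, where $\Delta_n=1$. Proposition \ref{prop-constr} gives a stationary process $Y$ with marginal $\pi$ and with this array, which we extend to $\Z$. By Lemma \ref{lem-array}(i), the processes $P_s*Y$ and $X^\eps$ have the same array, and thus the same law.

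(ii) By Lemma \ref{lem-basic}, we have $r(X)\le s<\gamma^{-1/2}$, so Theorem \ref{thm-strong}(ii) applies. \qed

\section{Proof of Theorem \ref{thm-pair}}

\subsection{The necessary condition}

Fix $n,l\ge1$. Let $D$ be the maximum of $\#D_n(u)$ over the vertices $u$ at distance at least $l$ from the root, and let $u$ attain it. Since $\Delta_{l+mn}\le\Delta_lD^m$ for all $m$, we have $D\ge\gamma^n$.

Let $Z$ be an embedding and let $f$ be centered, of norm one in $L^2(\pi)$. The sum $\sum_{w\in D_n(u)}f(Z_w)$ has norm $\sqrt D$. Condition it on the values of $Z$ at $u$ and at its $l$ nearest ancestors. All $D$ summands have the same conditional expectation, so
\[
D\,\big\|\E[f(X_n)\mid X_0,\dots,X_{-l}]\big\|_2\le\sqrt D.
\]
Letting $l\to\infty$ proves part (i).

\subsection{A lemma on Gaussian vectors}

For part (ii), we shall generate $X$ along each ray from independent Gaussian innovations, and correlate the innovations on different branches so as to cancel the effect of the common past. We need the following estimate. For a matrix $\Gamma$ made of $d\times d$ blocks $\Gamma_{kl}$, write $|\Gamma|=\sum_{k,l}\|\Gamma_{kl}\|$, where $\|\cdot\|$ is the operator norm. Note that $\|\Gamma\|\le|\Gamma|$.

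\begin{lemma}\label{lem-gauss}
Let $W=(W_1,\dots,W_i)$ and $W'=(W_1',\dots,W_j')$ be jointly Gaussian, and standard in $(\R^d)^i$ and $(\R^d)^j$ respectively. Assume that the blocks $\Gamma_{kl}=\E[W_k(W_l')^t]$ satisfy $|\Gamma|\le1/4$. Let $F=F(W)$ and $G=G(W')$ be real and square-integrable. Assume that $F$ has mean zero in $W_i$ and $G$ has mean zero in $W_j'$, the other variables being fixed. Then
\begin{multline*}
\Big|\E[FG]-\big\langle\E[FW_i],\,\Gamma_{ij}\E[GW_j']\big\rangle\Big|\\
\le13\,\|F\|_2\|G\|_2\Big(|\Gamma|\,\|\Gamma_{ij}\|+\sum_l\|\Gamma_{il}\|\sum_k\|\Gamma_{kj}\|\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Assume that $\|F\|_2=\|G\|_2=1$. Identify the chaos components of $F$ and $G$ isometrically with symmetric tensors $F_p$ and $G_p$, and set
\[
\psi(S)=\sum_{p\ge1}\langle F_p,S^{\otimes p}G_p\rangle,
\]
where the pairing is bilinear. The function $\psi$ is holomorphic and bounded by $1$ on the complex matrices with $\|S\|<1$. For real $S$, it equals $\E[FG]$ when the cross-covariance is $S$ (Mehler's formula, cf.\ \cite[Chapter 4]{J}). Therefore $\psi(S)=0$ if the last block row or the last block column of $S$ vanishes, first for real $S$ and then for complex $S$ by analytic continuation.

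We use the following consequence of the Schwarz lemma. If $g(z,w)$ is holomorphic and bounded by $K$ for $|z|<1/x$ and $|w|<1/y$, where $x,y<1$, and if $g$ vanishes on both axes, then $|g(1,1)|\le Kxy$.

Write $\Gamma=\Gamma^0+\Gamma^{r}+\Gamma^{c}+\Gamma^1$. Here $\Gamma^1$ retains only the block $(i,j)$, while $\Gamma^r$ and $\Gamma^c$ retain the rest of the last row and the rest of the last column. Taking $g=\psi(\Gamma^0+z\Gamma^r+w\Gamma^c)$ with $x=3|\Gamma^r|$ and $y=3|\Gamma^c|$, we get
\[
|\psi(\Gamma-\Gamma^1)|\le9\,|\Gamma^r|\,|\Gamma^c|.
\]
Next take
\[
g=\psi\big(z\Gamma^1+w(\Gamma-\Gamma^1)\big)-\psi\big(w(\Gamma-\Gamma^1)\big)-\psi(z\Gamma^1),
\]
with $x=2|\Gamma^1|$ and $y=2|\Gamma|$. We get
\[
|\psi(\Gamma)-\psi(\Gamma-\Gamma^1)-\psi(\Gamma^1)|\le12\,|\Gamma|\,|\Gamma^1|.
\]
Finally, $|\psi(\Gamma^1)-\langle F_1,\Gamma^1G_1\rangle|\le|\Gamma^1|^2$, and $\langle F_1,\Gamma^1G_1\rangle$ is the main term in the statement. Adding the three estimates proves the lemma.
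\end{proof}

\subsection{The sufficient condition}

{\flushleft\it Step 1. Gaussian innovations.} Write $A=\{0,1,\dots,d\}$. Let $\varphi:A\to\R^d$ be a map whose components form an orthonormal basis of the centered functions, and let $K=\max_a|\varphi(a)|$.

For a probability vector $p$ on $A$ and $1\le k\le d$, let $t_k(p)\in[-\infty,\infty]$ be the standard normal quantile of order $p_k/(1-p_1-\dots-p_{k-1})$, with $0/0=0$. For $w\in\R^d$, let $\Phi(p,w)$ be the least $k$ with $w_k<t_k(p)$, or $0$ if there is none. If $W$ is standard Gaussian in $\R^d$, then $\Phi(p,W)$ has law $p$. Set
\[
V(p):=\E\big[\varphi(\Phi(p,W))\,W^t\big],\qquad V:=V(\pi).
\]
Then $\|V(p)\|\le K$, and $V(\cdot)$ is continuous at $\pi$. The matrix $V$ is invertible, because the covariances between the indicators $\ch(\Phi(\pi,W)=k)$, $1\le k\le d$, and the coordinates of $W$ form a triangular matrix with non-zero diagonal.

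Fix $0<\delta\le1/4$ such that
\begin{equation}\label{eq-delta}
\|V^{-1}\|^2(51+2K)\,\delta\le1.
\end{equation}
Let $g=g(X_{-1},X_{-2},\dots)$ be a Borel version of the conditional law of $X_0$ given the past. Each coordinate of $g-\pi$ has $L^2$-norm at most $a_1$. Hence we can choose $0<c(\pi)\le\delta^2$ such that $a_1\le c(\pi)$ implies
\begin{equation}\label{eq-V}
\big(\E\|V(g)-V\|^2\big)^{1/2}\le\delta.
\end{equation}
From now on, assume that $\sum_{n\ge1}a_n\sqrt{\Delta_n}\le c(\pi)$.

{\flushleft\it Step 2. A convex set of covariances.} Define $\nu_n\ge0$ recursively by
\begin{equation}\label{eq-nu}
\delta\nu_n=a_n+\sum_{0<i<n}a_{n-i}\nu_i,\qquad n\ge1.
\end{equation}
Since $\Delta_n$ is submultiplicative, each partial sum $S$ of $\sum_n\nu_n\sqrt{\Delta_n}$ satisfies $\delta S\le\delta^2(1+S)$. Therefore
\begin{equation}\label{eq-nusum}
\sum_n\nu_n\le\sum_n\nu_n\sqrt{\Delta_n}\le2\delta.
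\end{equation}

We work on the first $N$ generations of $T$. A non-comparable pair $(\sigma,\tau)$ has {\it shape} $(m,n)$ if $\sigma$ and $\tau$ are at distances $m$ and $n$ from their last common ancestor. Let $\mathcal K$ be the compact convex set of real symmetric matrices $\Gamma$, with $d\times d$ blocks $\Gamma(\sigma,\tau)$, such that
\[
\Gamma(\sigma,\tau)=0\ \text{ for comparable pairs},\qquad\|\Gamma(\sigma,\tau)\|\le\nu_m\nu_n\ \text{ for pairs of shape }(m,n).
\]
For fixed $m$, the sets $D_m(u)$ are disjoint. So the Cauchy-Schwarz inequality and \eqref{eq-nusum} give
\[
|\langle x,\Gamma x\rangle|\le\sum_{m,n}\nu_m\nu_n\sum_u\Big(\sum_{\sigma\in D_m(u)}|x_\sigma|\Big)\Big(\sum_{\tau\in D_n(u)}|x_\tau|\Big)\le4\delta^2|x|^2.
\]
Thus $I+\Gamma$ is the covariance of a non-degenerate centered Gaussian family $(W_v)$. Along every ray, this family is i.i.d.\ standard.

Take $X^-=(X_{-1},X_{-2},\dots)$ independent of $(W_v)$. Starting from the root, define $Z_v=\Phi(g_v,W_v)$. Here $g_v$ is $g$ evaluated at the values of $Z$ on the strict ancestors of $v$, nearest first, followed by $X^-$. For every $\Gamma\in\mathcal K$, the process $Z$ has the required law along each ray. It remains to choose $\Gamma$ so that
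\[
C_\Gamma(\sigma,\tau):=\E\big[\varphi(Z_\sigma)\varphi(Z_\tau)^t\big]
\]
vanishes for all non-comparable pairs, since this is equivalent to their independence.

{\flushleft\it Step 3. The main estimate.} We claim that for every pair of shape $(m,n)$,
\begin{equation}\label{eq-main}
\big\|C_\Gamma(\sigma,\tau)-V\Gamma(\sigma,\tau)V^t\big\|\le(51+2K)\,\delta\,\nu_m\nu_n.
\end{equation}
Let $u$ be the last common ancestor, and let $\FF$ be generated by $X^-$ and the $W_v$ with $v\pless u$. Let $W_1,\dots,W_m$ and $W_1',\dots,W_n'$ be the Gaussian vectors after $u$ on the paths to $\sigma$ and $\tau$. They are jointly independent of $\FF$. For unit vectors $y,y'\in\R^d$, write the martingale decompositions
\[
\langle y,\varphi(Z_\sigma)\rangle=\sum_{i=0}^mF_i,\qquad\langle y',\varphi(Z_\tau)\rangle=\sum_{j=0}^nG_j.
\]
Here $F_0,G_0$ are the conditional expectations given $\FF$, and $F_i,G_j$ are the increments on revealing $W_i$ and $W_j'$ along the respective paths. The future of a ray is a function of its past letters and of independent innovations. Hence, with $a_0=1$,
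\[
\|F_i\|_2\le a_{m-i},\qquad\|G_j\|_2\le a_{n-j}.
\]
We have $\E[F_iG_j]=0$ if exactly one of $i,j$ is zero. By \eqref{eq-nu}, $|\E[F_0G_0]|\le\delta^2\nu_m\nu_n$.

For $i,j\ge1$, apply Lemma \ref{lem-gauss} conditionally on $\FF$, and then the Cauchy-Schwarz inequality. The block $(k,l)$ of the cross-covariance has norm at most $\nu_k\nu_l$, so \eqref{eq-nusum} gives
\begin{equation}\label{eq-ij}
\Big|\E[F_iG_j]-\E\big\langle\E[F_iW_i\mid\FF],\,\Gamma_{ij}\E[G_jW_j'\mid\FF]\big\rangle\Big|\le104\,\delta^2a_{m-i}a_{n-j}\nu_i\nu_j.
\end{equation}
By Bessel's inequality, the second expectation has modulus at most $a_{m-i}a_{n-j}\nu_i\nu_j$. Thus $|\E[F_iG_j]|\le8a_{m-i}a_{n-j}\nu_i\nu_j$. By \eqref{eq-nu}, the terms with $i,j\ge1$ and $(i,j)\ne(m,n)$ contribute at most
\[
8\big((1+\delta)^2-1\big)\nu_m\nu_n\le24\,\delta\,\nu_m\nu_n.
\]
For the last term, we have $\E[F_mW_m\mid\FF]=\E[V(g_\sigma)^ty\mid\FF]$. This vector is bounded by $K$, and by \eqref{eq-V} it is within $\delta$ of $V^ty$ in $L^2$. The same holds for $G_n$. So \eqref{eq-ij} gives
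\[
\big|\E[F_mG_n]-\langle y,V\Gamma(\sigma,\tau)V^ty'\rangle\big|\le(104\,\delta^2+2K\delta)\nu_m\nu_n.
\]
Since $105\delta^2+24\delta\le51\delta$, we obtain \eqref{eq-main}.

{\flushleft\it Step 4. The fixed point.} By \eqref{eq-delta} and \eqref{eq-main}, the map defined on the non-comparable blocks by
\[
\Gamma(\sigma,\tau)\longmapsto\Gamma(\sigma,\tau)-V^{-1}C_\Gamma(\sigma,\tau)(V^{-1})^t
\]
sends $\mathcal K$ into itself. It is continuous, because a non-degenerate Gaussian law depends continuously on its covariance in total variation. By Brouwer's theorem it has a fixed point, at which all the $C_\Gamma(\sigma,\tau)$ vanish.

This gives an embedding on the first $N$ generations. Extend it arbitrarily to $T$ and take a weak limit point of the laws on the compact space $A^T$ as $N\to\infty$. Each required property involves finitely many coordinates and passes to the limit. This completes the proof of Theorem \ref{thm-pair}. \qed

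\subsection{Proof of Corollary \ref{cor-pair}}

Part (i) follows from Theorem \ref{thm-pair} by summing a geometric series. For part (ii), note that $(X^\eps)^{\eps'}\eqd X^{\eps\eps'}$. Conditioning on the past of $X^\eps$ and of the additional noise gives
\[
a_n(X^{\eps\eps'})\le\eps'a_n(X^\eps).
\]
If $\gamma r_0(X)^2<1$, then $\sum_na_n(X^\eps)\sqrt{\Delta_n}<\infty$ for some $\eps$. Hence Theorem \ref{thm-pair}(ii) applies to $X^{\eps\eps'}$ for all small $\eps'$. Conversely, if some $X^\eps$ embeds, then $r_0(X)\le\gamma^{-1/2}$ by Theorem \ref{thm-pair}(i). \qed

\section{Proof of Proposition \ref{prop-undec}}

A probabilistic automaton over a finite alphabet $\Sigma$ consists of a finite set of states, an initial state, a set of accepting states, and a rational stochastic matrix for each letter. Let $\mathrm{val}(w)$ be the probability of being in an accepting state after reading the word $w$. It is undecidable whether some word satisfies $\mathrm{val}(w)>1/2$; see \cite{Paz,GO}.

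Given an automaton, define $X_n=(\ell_n,\zeta_n,\omega_n)$ as follows. The $\ell_n$ are i.i.d.\ uniform on $\Sigma\cup\{\star\}$, where $\star$ is a new letter. The $\zeta_n\in\{0,1\}$ are i.i.d.\ with mean $1/4$, independent of $\ell$. If $\ell_n\ne\star$, set $p_n=1/4$. If $\ell_n=\star$, let $w$ be the word between this $\star$ and the previous one, and set
\[
p_n=\mathrm{val}(w)\ \text{ if }\zeta_n=1,\qquad p_n=\frac{1-\mathrm{val}(w)}3\ \text{ if }\zeta_n=0.
\]
Whatever the letters are, the average of $p_n$ over $\zeta_n$ is $1/4$. Given $\ell$ and $\zeta$, let the signs $\omega_n\in\{\pm1\}$ flip between times $n$ and $n+1$ with probability $p_n$, independently for different $n$. Let $\omega_0$ be an independent fair sign.

The process $X$ is a function of a finite stationary Markov chain with computable rational parameters. Indeed, run the automaton as a hidden coordinate and restart it after each $\star$. At a $\star$, use the indicator of acceptance in place of $\mathrm{val}(w)$. It thus suffices to show that $X$ embeds into $T_2$ if and only if $\mathrm{val}(w)\le1/2$ for all $w$.

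Assume that $X$ embeds. The signs at the two children of a vertex $u$ are independent and fair, so they differ with probability $1/2$. Each differs from $\omega_u$ with probability $1/4$. Therefore the two flips almost surely do not occur together. Given the values on the path to $u$, they have the same conditional probability, which must then be at most $1/2$. For a suitable $u$, this path reads $\star w\star$ and has $\zeta_u=1$ with positive probability. Hence $\mathrm{val}(w)\le1/2$.

Conversely, assume that $\mathrm{val}\le1/2$, so that $p_n\le1/2$ always. Put i.i.d.\ pairs $(\ell_u,\zeta_u)$ on $T_2$ and on an infinite past attached above the root. They determine numbers $p_u$. Give the root an independent fair sign. At each vertex $u$, independently, flip the first child only, the second child only, or neither, with probabilities $p_u$, $p_u$ and $1-2p_u$. Each ray then has the law of $X$.

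Let $\sigma,\tau$ be non-comparable. Condition on all the letters $\ell_u$ and on $\zeta_\sigma,\zeta_\tau$. The choices at the strict ancestors of $\sigma$ or $\tau$ are then independent, with probabilities $1/4$, $1/4$ and $1/2$. The choice at the last common ancestor makes $\omega_\sigma\omega_\tau$ a fair sign. By the symmetry $\omega\mapsto-\omega$, the pair $(\omega_\sigma,\omega_\tau)$ is conditionally uniform. Hence the values at $\sigma$ and $\tau$ are independent. \qed

\section{Factors of i.i.d.}

\subsection{Proof of Theorem \ref{thm-fiid}(i)}\label{sec-nec}

For directed edges of $\TT_{q+1}$, write $e\to e'$ if $e'$ starts at the endpoint $e_+$ of $e$ and is not the reversal of $e$. Let $(\mathcal N\phi)(e)=\sum_{e\to e'}\phi(e')$ be the non-backtracking operator. The next lemma is essentially contained in \cite[Section 4]{BGHV}. We include a proof.

\begin{lemma}\label{lem-nb}
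Let $G=(G_e)$ be an equivariant family of square-integrable functions of the i.i.d.\ labels, with mean zero. Then
\[
\|(\mathcal N^nG)_e\|_2\le(n+1)\,q^{(n+1)/2}\,\|G_e\|_2.
\]
\end{lemma}

\begin{proof}
We first bound $\mathcal N^n$ on $\ell^2$. Fix an end of the tree. Give each undirected edge a height $h(e)\in\Z$ which increases by one at each step away from this end, and set $\phi=q^{-h/2}$. If $e$ points away from the end, then $\mathcal N^n\phi(e)=q^{n/2}\phi(e)$. Otherwise, sorting the walks by the step at which they turn gives
\[
\mathcal N^n\phi(e)=\big(q^{n/2}+n(q-1)q^{(n-1)/2}\big)\phi(e).
\]
Reversing the edges exchanges $\mathcal N$ with its adjoint and preserves $\phi$. By Schur's test, $\|\mathcal N^n\|\le(n+1)q^{(n+1)/2}$.

Let $G_e=\sum_SG_{e,S}$ be the orthogonal Hoeffding decomposition, indexed by the finite non-empty sets of vertices. For a vertex $v$, set
\[
\phi_v^G(e):=\Big(\sum_{S\ni v}\frac{\|G_{e,S}\|_2^2}{\#S}\Big)^{1/2}.
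\]
Then $\sum_v\phi_v^G(e)^2=\|G_e\|_2^2$. The sum of $\phi_v^G(e)^2$ over the edges with $e_+=u$ depends only on the distance between $u$ and $v$, so it is symmetric in $u$ and $v$. Hence $\|\phi_v^G\|_{\ell^2}^2=(q+1)\|G_e\|_2^2$. The same identity holds for $\mathcal N^nG$. By the triangle inequality, $\phi_v^{\mathcal N^nG}\le\mathcal N^n\phi_v^G$, and the lemma follows.
\end{proof}

Let $Z$ be any FIID, with geodesic process $X$. Fix $t_1<\dots<t_k$ and functions with $\|f_j\|_\infty\le1$, and let $n_j=t_{j+1}-t_j$. Define equivariant families by
\[
G_e^{(k)}=f_k(Z_{e_+}),\qquad G_e^{(j)}=f_j(Z_{e_+})\,q^{-n_j}\Big(\mathcal N^{n_j}\big(G^{(j+1)}-\E G^{(j+1)}\big)\Big)_e.
\]
Then $G_e^{(1)}$ is an average, over geodesic paths, of the variables $G_1$ of Lemma \ref{lem-basic}(i). Therefore Lemma \ref{lem-nb} gives
\begin{equation}\label{eq-fiid-bd}
\big|B\big(f_1(X_{t_1}),\dots,f_k(X_{t_k})\big)\big|\le\prod_{j=1}^{k-1}(n_j+1)\,q^{(1-n_j)/2}.
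\end{equation}
For any $r>q^{-1/2}$, each factor is at most $Cr^{n_j}$, with $C$ depending only on $q$ and $r$. \qed

\subsection{An equivariant construction}

On $\TT_{q+1}$, an active vertex has to read in all directions. Two active vertices of a geodesic can then read the same side branches, and the construction of \S\ref{sec-riesz} acquires a quadratic error. We show that this error decays at the same rate as the array, so that it can be removed by a fixed point argument.

\begin{proposition}\label{prop-fiid}
For every $0<\theta<q^{-1/2}$, there is $c>0$ with the following property. Every admissible symmetric array with $\|\beta_n\|_\infty\le c\,\theta^n/n^2$ for all $n$ is the array of the geodesic process of an FIID with marginal $\pi$.
\end{proposition}

\begin{proof}
Choose $\lambda<1$ such that $\kappa:=\theta\sqrt q/\lambda<1$, and let $\eta=1-\lambda$. Set $L_n=c\kappa^n/n^2$, where $c$ is so small that $4(q+1)\sum_nL_n\le\eta$. Let $\mathcal A$ be the set of admissible symmetric arrays $\alpha$ with $\|\alpha_n\|_\infty\le c\,\theta^n/n^2$. It is convex, and compact in the product topology.

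{\flushleft\it Step 1. The FIID associated with $\alpha\in\mathcal A$.} Use the labels of \S\ref{sec-riesz}. Define $y_{v,w}(a)$ by \eqref{eq-y}, with $\alpha$ in place of $\beta$, for all $w\ne v$. If $w$ is at distance $n$ from $v$, then
\begin{equation}\label{eq-ybd}
|y_{v,w}(a)|/L_n\le q^{-n/2}.
\end{equation}
For each neighbor $u$ of $v$, define $M_{v,u,n}(a)$ and $H_{v,u}(a)$ by \eqref{eq-H}, with the product now taken over the $q^{n-1}$ vertices at distance $n$ from $v$ in the direction of $u$. As before, $|H_{v,u}|\le4\sum_nL_n$. Set $Z_v=\xi_v$ if $v$ is passive. If $v$ is active, sample $Z_v$ from the probability vector
\[
\pi(a)\Big(1+\frac1\eta\sum_{u\sim v}H_{v,u}(a)\Big).
\]
This defines an FIID.

{\flushleft\it Step 2. Its array.} Fix a path $v_0,\dots,v_N$ and values $x_0,\dots,x_N$. Let $\GG$ and $J$ be as in \S\ref{sec-riesz}, and assume that $\xi_{v_j}=x_j$ for $j\notin J$. Let $\Omega_j$ be the set of vertices off the path whose nearest point on the path is $v_j$.

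If $j\in J$ and $u$ is a neighbor of $v_j$ off the path, then $H_{v_j,u}(x_j)$ has mean zero and depends only on the labels in $\Omega_j$. No other active vertex of the path reads these labels. So such terms can be discarded when computing the law along the path.

There remain $H_j^\pm:=H_{v_j,v_{j\pm1}}(x_j)$, with $H_0^-=H_N^+=0$. If $j<j'$ are consecutive elements of $J$, then given $\GG$ the variables $H_j^+$ and $H_{j'}^-$ depend only on the labels in the $\Omega_l$ with $j<l<j'$. The analogous statement holds before the first and after the last element of $J$. Thus different gaps are conditionally independent. The conditional mean of $H_j^+$ is given by \eqref{eq-EH} with $\alpha$ in place of $\beta$, and that of $H_j^-$ by the reflected formula.

For consecutive active positions $0$ and $n$, define
\begin{multline}\label{eq-Q}
Q_n(x_0,\dots,x_n):=\lambda^{n-1}\Cov(H_0^+,H_n^-\mid\GG)\\
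+\sum_{\substack{0<m,m'<n\\ m+m'\ge n}}\lambda^{n-1-m-m'}\alpha_m(x_0,\dots,x_m)\,\alpha_{m'}(x_{n-m'},\dots,x_n).
\end{multline}
Then $\lambda^{n-1}\E[H_0^+H_n^-\mid\GG]$ equals $Q_n$ plus the analogous sum over $m+m'<n$. In that sum, the intervals $[0,m]$ and $[n-m',n]$ are disjoint.

The probability that $Z_{v_j}=x_j$ for all $j$, divided by $\prod_j\pi(x_j)$, is
\[
\sum_{J\subset[0,N]}\lambda^{N+1-\#J}\,\E\Big[\prod_{j\in J}\big(\eta+H_j^++H_j^-\big)\,\Big|\,\GG\Big].
\]
Expanding as in \S\ref{sec-riesz}, we get a sum over families of disjoint intervals with passive interior. An interval has weight $\alpha$ if only its left endpoint is active, weight $\alpha$ if only its right endpoint is active, and weight $Q$ if both are active. Each uncovered point contributes $\lambda+\eta=1$. Hence the geodesic process has marginal $\pi$ and array
\[
2\alpha+Q(\alpha).
\]
By Lemma \ref{lem-array}, it follows that $Q(\alpha)$ is admissible and symmetric.

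{\flushleft\it Step 3. The estimate of $Q$.} We show that
\begin{equation}\label{eq-Qbd}
\|Q_n\|_\infty\le Kc^2\,\theta^n/n^2,
\end{equation}
where $K$ depends only on $q$, $\theta$ and $\lambda$. All expectations in this step are conditional on $\GG$, with $0$ and $n$ consecutive active positions.

Let $M=M_{v_0,v_1,m}(a)$ and $M'=M_{v_n,v_{n-1},m'}(a')$. Write $M=M_0\prod_{0<l<n}M_l$, where $M_l$ collects the factors with $w\in\Omega_l$ and $M_0$ is $\GG$-measurable. Write $M'$ in the same way. The pairs $(M_l,M_l')$ are independent, and $\E M_l=\E M_l'=1$.

The product $M_l$ is empty unless $l<m$, and it has at most $q^{m-l}$ factors. So \eqref{eq-ybd} gives
\[
\E|M_l-1|^2=\E|M_l|^2-1\le\exp(q^{-l})-1\le2q^{-l}.
\]
Similarly, $M_l'=1$ unless $n-l<m'$, and $\E|M_l'-1|^2\le2q^{-(n-l)}$. Therefore
\[
|\E[M_lM_l']-1|\le2q^{-n/2},
\]
and the left-hand side is non-zero for at most $(m+m'-n)_+$ values of $l$. Next, all the numbers $\sup|M_l|$ are at least $1$, and $|M_0|\prod_l\sup|M_l|\le\sqrt e$ by \eqref{eq-ybd}. The same holds for $M'$. Telescoping the product, we obtain
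\[
\big|\E[MM']-\E M\,\E M'\big|=|M_0M_0'|\,\Big|\prod_l\E[M_lM_l']-1\Big|\le2e\,q^{-n/2}(m+m'-n)_+.
\]
This bound also holds with $M'$ replaced by its conjugate, and hence it holds for $|\Cov(\im M,\im M')|$. By \eqref{eq-H},
\[
|\Cov(H_0^+,H_n^-)|\le8e\,q^{-n/2}\sum_{m,m'\ge1}L_mL_{m'}(m+m'-n)_+.
\]
Since $\sum_{m+m'=k}(mm')^{-2}\le14/k^2$, the definition \eqref{eq-Q} now yields
\[
\|Q_n\|_\infty\le14\,c^2\lambda^{n-1}\sum_{k\ge n}\frac{8e\,q^{-n/2}(k-n)\kappa^k+(\theta/\lambda)^k}{k^2}.
\]
We have $\lambda^nq^{-n/2}\kappa^n=\theta^n$ and $\theta/\lambda<\kappa<1$, so \eqref{eq-Qbd} follows.

{\flushleft\it Step 4. The fixed point.} Take $c$ so small that also $Kc\le1$. For $\beta\in\mathcal A$, the map $\alpha\mapsto\frac12(\beta-Q(\alpha))$ sends $\mathcal A$ into itself. It is continuous: the $L_n$ do not depend on $\alpha$, so each value of $Q_n$ is a uniformly convergent series of polynomials in the entries of $\alpha$. The Schauder-Tychonoff theorem gives a fixed point, and there $2\alpha+Q(\alpha)=\beta$.
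\end{proof}

\subsection{Proofs of Theorem \ref{thm-fiid}(ii) and Corollary \ref{cor-mom}}

\begin{proof}[Proof of Theorem \ref{thm-fiid}(ii)]
Choose $r(X)<\theta'<\theta<q^{-1/2}$. By Lemma \ref{lem-array}(iii), applied with $\theta'$, the array of the reversible process $X^\eps$ satisfies the hypothesis of Proposition \ref{prop-fiid} for all small $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mom}]
The necessity follows from \eqref{eq-fiid-bd}, whose proof did not use that $Z$ is finite-valued. For the sufficiency, let $\pi$ be uniform on $A=\{\pm1\}$, and set
\[
\beta_n(x_0,\dots,x_n)=\sum_{\{0,n\}\subset S\subset[0,n]}\eps^{\#S}\,b(S)\prod_{j\in S}x_j.
\]
This array is admissible and symmetric, and $\|\beta_n\|_\infty\le(C\eps)^2(1+C\eps)^{n-1}r^n$. For small $\eps$, Proposition \ref{prop-fiid} gives an FIID $Z'$ whose geodesic process has this array. As in the proof of Lemma \ref{lem-array},
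\[
p_N^\beta(x)=1+\sum_{\emptyset\ne S\subset[0,N]}\eps^{\#S}\,m(S)\prod_{j\in S}x_j.
\]
Hence $\E\prod_{t\in S}Z'_{v_t}=\eps^{\#S}m(S)$, and $Z=Z'/\eps$ has the required moments.
\end{proof}

\end{document}
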